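\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{lemA}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The extended hyperbolic volume as a\\ stretched spherical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho and Kim extended the hyperbolic volume across the ideal boundary
to a complex volume on the sphere. We observe that their regularized
volume of a set is $i^n$ times the spherical volume of that set
stretched along the time axis, continued analytically in the
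stretching factor. This gives short proofs of their formulas for the
total volume and for the volume of a lune. Existence and invariance
follow from an integration by parts. No contour integral and no
analyticity of the boundary is needed.
\end{abstract}

\section{Introduction}

The formula for the metric of the Klein model makes sense on both
sides of the ideal boundary. Outside the ball it describes de Sitter
space, up to sign, and two copies of the resulting chart make up a
sphere $\Sp^n_H$, the extended hyperbolic space. A region crossing the
ideal boundary has infinite volume on each side. Cho and Kim
\cite{CK} gave such a region a finite complex volume $\mu$ by moving
the radius of the ball from $1$ to $1-i\eps$ and letting $\eps$ tend
to zero.

Their main result is that $\mu$ behaves like a spherical volume, and
it has three parts. First, if $\omega_n$ is the volume of the round
unit sphere, then
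\[
\mu(\Sp^n_H)=i^n\omega_n
\]
(\cite[Theorem 2.3]{CK}; we use the numbering of the arXiv version).
Second, $\mu$ exists and is invariant under isometries for regions
with piecewise analytic boundary transversal to the ideal boundary,
also inside geodesic subspaces, and it exists for polyhedra with no
facet tangent to the ideal boundary
\cite[Propositions 3.2, 3.5 and Theorem 4.3]{CK}. Third, a lune $L$
with a non-ideal vertex and solid angle $S$ satisfies
\[
\mu(L)=\frac{\mu(\Sp^n_H)}{\mu(\Sp^{n-1}_H)}\,S
\]
\cite[Theorem 5.1]{CK}. Their Gauss--Bonnet formula is then deduced
by inclusion and exclusion.

In this paper we prove all three parts, using no result of \cite{CK}.
The proofs there move contours in the radial variable. We keep the
domain of integration real and move the parameter. Let $\Phi_U(\tau)$
be the spherical volume of $U$ after the time axis has been stretched
by $\tau>0$. This function continues holomorphically to $\Re\tau>0$,
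and the regularized volume of $U$ is exactly
\[
\mu_\eps(U)=i^n\,\Phi_U(i+\eps).
\]
Stretching carries the sphere to itself and lunes to lunes. So the
first formula is immediate (Section 2), and the third reduces to the
spherical one (Section 5), with no integral to evaluate. Existence and
invariance come together from one integration by parts (Sections 3
and 4), which replaces the analytic box decomposition and the
tracking of poles in \cite{CK}. We also gain some generality.
Boundaries need only be smooth, the volume of polyhedra is shown to be
invariant, and the lune formula is proved for every measurable cross
section that has a solid angle. The last point needs a small lemma,
given in the Appendix, because moving the vertex by an isometry, as in
\cite{CK}, is justified only when invariance is known.

The tools have a long history. Passing from spherical to hyperbolic
geometry through an imaginary radius goes back to Lambert, and the
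Klein model with the curvature as a parameter is used in
\cite{Fu,KS}. The closest work in method is that of Bernig, Faifman
and Solanes \cite{BFS}, who obtain invariant Crofton distributions as
boundary values of measures depending holomorphically on a quadratic
form. The integration by parts is the usual way of constructing such
boundary values \cite[Chapter III]{H}. For polyhedra we keep the idea
of \cite{CK} of reducing to a wedge outside the ball. We organize it
with the relations among Heaviside functions familiar from \cite{VG},
and estimate the wedge by scaling. Boundaries of low regularity in
dimensions two and three are studied in \cite{CK2} and are not
considered here. Zhang \cite{Z} finds the same total volume for a
different extension of hyperbolic space.

\section{The hyperbolic sphere as a stretched round sphere}

Write $x=(x_0,x')$ for a point of $\R^{n,1}$, $n\ge1$, and put
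\[
q(x)=x_0^2-|x'|^2,\qquad s=\frac{n+1}2 .
\]
The space $\Sp^n_H$ is the set of rays from the origin, so injective
linear maps act on it. We identify it with the Euclidean unit sphere,
whose round measure is $\sigma$. The ideal boundary is
$\Gamma=\{q=0\}\cap\Sp^n_H$. All sets are Lebesgue measurable, and
null sets are ignored.

On each of the two Klein charts $x_0=\pm1$ the regularized metric and
volume element of \cite{CK} are
\[
ds_\eps^2=\Bigl(\frac{x'\cdot dx'}{d_\eps^2-|x'|^2}\Bigr)^2
+\frac{|dx'|^2}{d_\eps^2-|x'|^2},\qquad
dV_\eps=\frac{d_\eps\,dx'}{(d_\eps^2-|x'|^2)^{s}},
\]
where $d_\eps=1-i\eps$ and $\eps>0$. All powers are principal
branches. Put $\mu_\eps(U)=\int_U dV_\eps$. The set $U$ is
\emph{$\mu$-measurable} if $\mu(U)=\lim_{\eps\to0}\mu_\eps(U)$ exists
and is finite.

For $\Re\tau>0$ the quadratic form
\[
Q_\tau(x)=\tau^2x_0^2+|x'|^2
\]
takes no value in $(-\infty,0]$ at $x\ne0$. Since
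$d\sigma=(1+|x'|^2)^{-s}dx'$ in the charts, we may define
\begin{equation}\label{phi}
\Phi_U(\tau)=\tau\int_U Q_\tau^{-s}\,d\sigma
=\int_U\frac{\tau\,dx'}{(\tau^2+|x'|^2)^{s}} .
\end{equation}
For $\tau>0$ let $D_\tau(x_0,x')=(\tau x_0,x')$.

\begin{pro}\label{stretch}
For every $U$ the function $\Phi_U$ is holomorphic on $\Re\tau>0$, and
\[
\Phi_U(\tau)=\sigma(D_\tau U)\quad(\tau>0),\qquad
\mu_\eps(U)=i^n\Phi_U(i+\eps).
\]
\end{pro}

\begin{proof}
The first integrand in \eqref{phi} is holomorphic in $\tau$ and
jointly continuous, and the sphere is compact. So $\Phi_U$ is
holomorphic. In the charts $D_\tau$ is $x'\mapsto x'/\tau$, and this
substitution gives the first identity. For $\tau=i+\eps$ we have
$d_\eps=-i\tau$ and $d_\eps^2-|x'|^2=e^{-i\pi}(\tau^2+|x'|^2)$, where
$\tau^2+|x'|^2$ has argument in $(0,\pi)$. Hence $dV_\eps$ is
$-i\,e^{i\pi s}=i^n$ times the second integrand in \eqref{phi}.
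\end{proof}

\begin{thm}\label{total}
$\mu_\eps(\Sp^n_H)=i^n\omega_n$ for every $\eps>0$. In particular
$\mu(\Sp^n_H)=i^n\omega_n$.
\end{thm}

\begin{proof}
The map $D_\tau$ carries the sphere onto itself. So $\Phi_{\Sp^n_H}$
equals $\omega_n$ on the positive axis, and therefore on the whole
half plane.
\end{proof}

\begin{rem}
In \cite{CK} the total volume is also written as
$2\omega_{n-1}\int r^{n-1}(1-r^2)^{-s}dr$, along a path from $0$ to
$\infty$ passing above $r=1$. This is the same number. Indeed, write
$\mu_\eps(\Sp^n_H)$ in polar coordinates. The singularity $r=d_\eps$
lies below the real axis, so the path may be bent above $r=1$, and
then $\eps\to0$ under the integral sign.
\end{rem}

\section{Existence and invariance of the volume}

Let $g\in O(n,1)$ and $\tau=i+\eps$. The Jacobian of $g$ on the sphere
is $|gx|^{-n-1}$, and $Q_\tau=-q+(1+\tau^2)x_0^2$. Therefore
\begin{equation}\label{pull}
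\mu_\eps(gU)=i^n\tau\int_U P_\eps^{-s}\,d\sigma,\qquad
P_\eps=-q+(2i\eps+\eps^2)\,\ell^2,
\end{equation}
where $\ell(x)=(gx)_0$. The isometry enters only through the linear
form $\ell$, and we have to show that the limit does not depend on
$\ell$. There are two local situations in which this is easy.

\begin{defi}
Let $p\in\Gamma$. A set $E$ is \emph{thin at $p$} if $|q|^{-s}$ is
integrable over the part of $E$ in some neighborhood of $p$. It is a
\emph{cylinder at $p$} if there are smooth coordinates
$(t,y)\in\R\times\R^{n-1}$ near $p$, with $\partial_tq(p)\neq0$, in
which the indicator function $1_E$ does not depend on $t$. A set $U$
is \emph{admissible} if, near each $p\in\Gamma$, the function $1_U$ is
a finite linear combination of indicator functions of thin sets and
cylinders at $p$.
\end{defi}

\begin{lem}\label{parts}
Let $U$ be admissible, let $\ell$ be a real linear form with $q<0$ on
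$\ker\ell\setminus\{0\}$, and let $P_\eps$ be as in \eqref{pull}. Then
$\int_UP_\eps^{-s}d\sigma$ has a finite limit as $\eps\to0$, and the
limit does not depend on $\ell$.
\end{lem}

\begin{proof}
The values of $P_\eps$ lie in the closed upper half plane and avoid
$(-\infty,0]$. Also $P_\eps\to-q$ with all derivatives. By a partition
of unity it suffices to treat $\int_EfP_\eps^{-s}d\sigma$ for smooth
$f$ in two cases.

In the first case $f|q|^{-s}$ is integrable over $E$. This covers thin
sets and functions $f$ supported away from $\Gamma$. Since
$\Im P_\eps=2\eps\ell^2$, we have $|q|\le3|P_\eps|$ for $\eps\le1$, so
dominated convergence applies. The pointwise limit of $P_\eps^{-s}$ is
$|q|^{-s}$ where $q<0$ and $e^{-i\pi s}|q|^{-s}$ where $q>0$. It does
not involve $\ell$.

In the second case $E$ is a cylinder and $f$ has compact support in
its chart, where $\partial_tq\ne0$. Absorb the density of $\sigma$
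into $f$. For small $\eps$ we have $\partial_tP_\eps\neq0$ on the
support of $f$, so we can set
$T_\eps f=-\partial_t(f/\partial_tP_\eps)$. Choose $\Psi$ with
$\Psi^{(n+1)}(z)=z^{-s}$, namely a multiple of $z^s$ for even $n$ and
of $z^s\log z$ for odd $n$. It extends continuously to the closed
upper half plane. As $1_E$ does not depend on $t$, integrating by
parts $n+1$ times in $t$ gives
\[
\int_E f\,P_\eps^{-s}\,dt\,dy
=\int_E(T_\eps^{\,n+1}f)\,\Psi(P_\eps)\,dt\,dy .
\]
The integrand on the right converges uniformly to
$(T_0^{\,n+1}f)\,\Psi(-q)$, which does not involve $\ell$.
\end{proof}

The form $\ell(x)=(gx)_0$ satisfies the hypothesis of the lemma, so
\eqref{pull} gives the following theorem.

\begin{thm}\label{inv}
If $U$ is admissible, then $gU$ is $\mu$-measurable and
$\mu(gU)=\mu(U)$ for every $g\in O(n,1)$.
\end{thm}

It remains to see that the regions of interest are admissible. The
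piecewise analytic regions of \cite[Definition 3.1]{CK} are those in
(1) below with analytic $f_j$ and $r\le2$.

\begin{pro}\label{adm}
A set $U$ is admissible in each of the following cases.

{\rm(1)} Near each $p\in\Gamma$ the boundary of $U$ lies in the union
of the zero sets of smooth functions $f_1,\dots,f_r$ $(r\geq 0)$
vanishing at $p$, with $dq,df_1,\dots,df_r$ linearly independent at
$p$.

{\rm(2)} $U$ belongs to the algebra generated by the hemispheres whose
boundaries are not tangent to $\Gamma$.
\end{pro}

\begin{proof}
(1) Take a coordinate box around $p$ with $t=q$ and $y_j=f_j$ for
$j\le r$. Each region of the box on which $y_1,\dots,y_r$ have fixed
signs is connected and misses the boundary of $U$. So $1_U$ is
constant on it, and $U$ is a cylinder at $p$.

(2) Work in the Klein chart containing $p$, with the coordinate
$u=x'-p'$ centered at $p$. Up to a smooth positive factor,
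\[
-q=\lambda_0+|u|^2,\qquad \lambda_0=2p'\cdot u .
\]
Near $p$, the function $1_U$ is a linear combination of indicator
functions of cones $C=\{\lambda_1>0,\dots,\lambda_r>0\}$, where the
$\lambda_j$ are linear forms in $u$, none proportional to $\lambda_0$.
We show by induction on $r$ that each $1_C$ is a combination of the
required kind.

If $\lambda_0,\dots,\lambda_r$ are independent, as they are for $r=0$,
then $C$ is a cylinder with $t=\lambda_0$ and $y_j=\lambda_j$.
Otherwise there is a nontrivial relation
$c_0\lambda_0=\sum_{j\ge1}c_j\lambda_j$ with $c_0\in\{0,1\}$.
Reversing the sign of one $\lambda_j$ replaces $1_C$ by $1_{C'}-1_C$,
where $C'$ is given by the other $r-1$ inequalities. By induction we
may therefore assume that all $c_j\ge0$.

If $c_0=0$, then $C$ is empty. If $c_0=1$, then two of the forms with
$c_j>0$, say $\lambda_1$ and $\lambda_2$, are independent, since none
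is proportional to $\lambda_0$. Complete them to linear coordinates
$(\lambda_1,\lambda_2,z)$ with $z\in\R^{n-2}$. On $C$ near $p$ we have
$|q|\ge c\,(\lambda_1+\lambda_2+|z|^2)$ for some $c>0$. By scaling,
the set
\[
\{\lambda_1>0,\ \lambda_2>0,\ \lambda_1+\lambda_2+|z|^2\le\delta\}
\]
has measure proportional to $\delta^{2+(n-2)/2}=\delta^{s+1/2}$. As
$\int_0^1\delta^{-s}\delta^{s-1/2}d\delta$ is finite, $C$ is thin at
$p$.
\end{proof}

\section{Volumes in geodesic subspaces}

A geodesic $k$-sphere, $1\le k\le n$, is the set of rays in a subspace
$W$ of dimension $k+1$. The metric $ds_\eps^2$ induces a volume
$\mu^k_\eps$ on it, and $\mu^k$ denotes the limit as $\eps\to0$. We
use the symbols $q,Q_\tau,D_\tau,\sigma,\Phi$ in every dimension.

Choose Euclidean orthonormal coordinates $y=(y_0,y')$ on $W$ in which
$x_0=by_0$, with $0\le b\le1$. Then
\begin{equation}\label{rho}
Q_\tau|_W=Q_{\rho(\tau)}(y),\qquad
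\rho(\tau)=\sqrt{1-b^2+b^2\tau^2},
\end{equation}
and $\rho$ maps the right half plane holomorphically into itself.

\begin{pro}\label{induced}
Let $h:\R^{k+1}\to W$ be a linear isomorphism, let
$P=Q_{i+\eps}\circ h$, and let $U\subset\Sp^k_H$. Then
\begin{equation}\label{k}
\mu^k_\eps(hU)=i^k\sqrt{\det P}\int_UP^{-(k+1)/2}\,d\sigma .
\end{equation}
If $h$ is given by the coordinates $y$ above, this reads
$\mu^k_\eps(hU)=i^k\Phi_U(\rho(i+\eps))$.
\end{pro}

\begin{proof}
Let $Q=Q_{i+\eps}$, with bilinear form $Q(\cdot,\cdot)$. In the charts
\[
ds_\eps^2=\frac{Q(x,dx)^2-Q(x)\,Q(dx)}{Q(x)^2}.
\]
This expression is unchanged when $x$ is multiplied by a positive
function, so its pullback by $h$ is the same expression with $P$ in
place of $Q$. Take a unit vector $e_0$ and complete it to an
orthonormal basis $e_0,\dots,e_k$. The matrix of the metric at $e_0$
is $-1/P(e_0)$ times the Schur complement of $P(e_0)$ in the matrix
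$(P(e_j,e_l))$. Its determinant is therefore
$(-1)^k\det P\cdot P(e_0)^{-k-1}$.

Now $\det P$ is a positive multiple of $\rho(i+\eps)^2$, so the
density in \eqref{k} is a square root of this determinant. It depends
continuously on $W$ and is $dV_\eps$ on the standard
$\Sp^k_H\subset\Sp^n_H$, which is the sign convention of
\cite[Section 4]{CK}. The last assertion follows from \eqref{rho}.
\end{proof}

Every geodesic $k$-sphere that crosses $\Gamma$ is the image of the
standard $\Sp^k_H$ under an isometry. So part (2) of the next theorem
covers all of them.

\begin{thm}
{\rm(1)} Every geodesic $k$-sphere has $\mu^k$-measure $i^k\omega_k$.

{\rm(2)} If $U$ is an admissible subset of $\Sp^k_H$, then
$\mu^k(gU)$ exists and equals $\mu^k(U)$ for every $g\in O(n,1)$.
\end{thm}

\begin{proof}
Part (1) holds because $\Phi_{\Sp^k_H}$ is the constant $\omega_k$.
For (2), let $h$ be the restriction of $g$ to $\R^{k,1}$. Then $P$ has
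the form $P_\eps$ of \eqref{pull}. Its determinant has positive
imaginary part and tends to $-1$, so $\sqrt{\det P}\to i$. Apply
Lemma \ref{parts} in dimension $k$ to \eqref{k}.
\end{proof}

\section{The volume formula for lunes}

Let $n\ge2$ and $v\in\Sp^n_H\setminus\Gamma$. Let $v^\perp$ be the
Lorentz orthogonal complement of $v$, and let
$B\subset v^\perp\cap\Sp^n_H$. The \emph{lune} $L$ with vertex $v$ and
cross section $B$ consists of the rays through the points $x+tv$ with
$x\in B$ and $t\in\R$. Its \emph{solid angle} is $S=\mu^{n-1}(B)$. On
the round sphere, polar coordinates about the vertex show that a lune
has $\omega_n/\omega_{n-1}$ times the volume of its equatorial
section.

\begin{thm}\label{lune}
If the solid angle $S$ exists, then $L$ is $\mu$-measurable and
\[
\mu(L)=\frac{i\,\omega_n}{\omega_{n-1}}\,S
=\frac{\mu(\Sp^n_H)}{\mu(\Sp^{n-1}_H)}\,S .
\]
\end{thm}

\begin{proof}
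Orthogonal maps of $x'$ preserve $ds^2_\eps$, and replacing $v$ by
$-v$ does not change $L$. So we may take $v=(a,b,0,\dots,0)$ with
$a,b\ge0$, $a^2+b^2=1$ and $a\ne b$. The map
$h(y)=(by_0,ay_0,y')$ is a Euclidean isometry of $\R^n$ onto
$v^\perp$. Write $B=hE$. By Proposition \ref{induced},
\begin{equation}\label{base}
\mu_\eps^{n-1}(B)=i^{n-1}\Phi_E(\rho(i+\eps)),\qquad
\rho(\tau)=\sqrt{a^2+b^2\tau^2}.
\end{equation}

For $\tau>0$ the set $D_\tau L$ is a lune of the round sphere with
vertex $D_\tau v$. The Euclidean distance from $(\tau b,a)$ to the
line spanned by $(\tau a,b)$ is
\[
\kappa(\tau)=\frac{|a^2-b^2|}{\sqrt{a^2+b^2\tau^{-2}}}.
\]
Hence the orthogonal projection along $D_\tau v$ sends $D_\tau h(y)$
to the vector with orthonormal coordinates $(\kappa y_0,y')$. In other
words, the equatorial section of $D_\tau L$ is congruent to
$D_\kappa E$. Proposition \ref{stretch} now gives
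\begin{equation}\label{exact}
\Phi_L(\tau)=\frac{\omega_n}{\omega_{n-1}}\,\Phi_E(\kappa(\tau))
\end{equation}
for $\tau>0$. Since $\kappa$ maps the right half plane holomorphically
into itself, \eqref{exact} holds for $\Re\tau>0$.

It remains to replace $\kappa$ by $\rho$ at $\tau=i+\eps$. We have
\[
\rho^2-\kappa^2
=\frac{a^2b^2(\tau+\tau^{-1})^2}{a^2+b^2\tau^{-2}}=O(\eps^2).
\]
If $ab=0$, then $\kappa=\rho$, and \eqref{base} and \eqref{exact} give
the formula even before the limit is taken. If $ab\ne0$, then $\rho^2$
has nonzero derivative at $i$, so
$\kappa(i+\eps)=\rho(i+z_\eps)$ with $z_\eps=\eps+O(\eps^2)$. Consider
the holomorphic function
\[
F(z)=\Phi_E(\rho(i+z))=\rho(i+z)\int_E(Q_{i+z}\circ h)^{-n/2}d\sigma,
\qquad\Re z>0 .
\]
From $\Re(Q_\tau/\tau)=x_0^2\Re\tau+|x'|^2\Re\tau^{-1}$ we see that
$|Q_{i+z}|\ge c\Re z$ on the unit sphere for small $z$. Thus
$|F(z)|\le C(\Re z)^{-n}$ for small $z$. By \eqref{base},
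$F(\eps)\to i^{1-n}S$, and by the lemma in the Appendix $F(z_\eps)$
has the same limit. Therefore
\[
\mu_\eps(L)=i^n\frac{\omega_n}{\omega_{n-1}}F(z_\eps)
\longrightarrow\frac{i\,\omega_n}{\omega_{n-1}}\,S .\qedhere
\]
\end{proof}

\section*{Appendix}

\begin{lemA}
Let $F$ be holomorphic for small $z$ with $\Re z>0$, and suppose that
$|F(z)|\le C(\Re z)^{-N}$ for an integer $N\ge0$. If $F(\eps)\to A$ as
$\eps\downarrow0$, then $F(\eps+\eps^2w)\to A$ uniformly for $w$ in
bounded subsets of $\mathbb C$.
\end{lemA}

\begin{proof}
The function $w\mapsto F(\eps+\eps^2w)$ is holomorphic and bounded by
$C(2/\eps)^N$ on $|w|\le1/(2\eps)$. By Cauchy's estimates its $j$-th
Taylor coefficient has modulus at most $C(2/\eps)^N(2\eps)^j$. So on
bounded sets it differs by $O(\eps)$ from its Taylor polynomial of
degree $N$. By hypothesis these polynomials tend to $A$ at
$w=0,1,\dots,N$. By Lagrange interpolation they tend to $A$ uniformly
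on bounded sets.
\end{proof}

\end{document}
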